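\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\pf}{\noindent{\bf PROOF.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\Large A Kronecker theorem for the discrete Heisenberg group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The principal algebraic actions of the discrete Heisenberg group that have zero entropy are characterized in terms of reduced norms at roots of unity. Up to a central cyclotomic factor, they are defined by the elements with only finitely many such norms. Equivalently, the norm at every root of unity of large prime order is the abelianization of the element itself.
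\end{abstract}

\section{Introduction}

An element $f$ of the integral group ring of a countable amenable group $\Delta$ defines an action of $\Delta$ on the compact dual of $\Z\Delta/\Z\Delta f$. We write $h(f)$ for the entropy of this action. For $\Delta=\Z^k$ and $f\neq0$, Lind, Schmidt and Ward \cite{LSW} proved that $h(f)$ is the Mahler measure
\[ m(f)=\int_{\T^k}\log|f(t)|\,\dd t. \]
Here $\T$ is the unit circle, and all integrals over it are taken with respect to the Haar probability measure.

In one variable, Kronecker's theorem says that $m(f)=0$ exactly when $\pm f$ is a monomial times a product of cyclotomic polynomials. The classical proof raises the roots of $f$ to the $n$-th power and shows that only finitely many polynomials arise. Boyd \cite{Bo} and Smyth \cite{S1} proved that the theorem persists in several variables, with cyclotomic polynomials evaluated at monomials.

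Much less is known for the discrete Heisenberg group
\[ \Gamma=\langle x,y,z \mid yx=zxy,\ xz=zx,\ yz=zy\rangle . \]
By work of Deninger \cite{D1} and of Li and Thom \cite{LT}, the entropy is the logarithm of a Fuglede--Kadison determinant. Lind and Schmidt \cite{LS} and Deninger \cite{D2} evaluated it for elements that are linear in $y$, and expressed it through Lyapunov exponents in higher degree. Their formulae give $h(1+x+y)=0$, although $m(1+x+y)>0$. Thus the cyclotomic polynomials no longer account for zero entropy, and the problem of finding what replaces Kronecker's theorem is left open by the survey \cite{LS}. Finite quotients of $\Gamma$ are not a reliable guide, since Kammeyer \cite{Ka} has shown that their determinants need not converge to the right value.

In this paper we give such a replacement, valid for every nonzero $f\in\Z\Gamma$. Let $\zeta$ be a root of unity of order $n$, let $U=\mathrm{diag}(1,\zeta,\dots,\zeta^{n-1})$, and let $V$ be the cyclic shift $(V\eta)_j=\eta_{j+1}$ on $\C^n$. Since $VU=\zeta UV$, there is a representation
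\[ \rho_\zeta:\quad x\mapsto tU,\qquad y\mapsto sV,\qquad z\mapsto\zeta \]
over $\Z[\zeta][t^{\pm1},s^{\pm1}]$. Conjugation by $V$ or by $U^{-1}$ multiplies $t$ or $s$ by $\zeta$. Hence the characteristic polynomial of $\rho_\zeta(f)$ involves only $X=t^n$ and $Y=s^n$. The reduced norm of $f$ at $\zeta$ is
\[ \N_\zeta f=\det\rho_\zeta(f)\in\Z[\zeta][X^{\pm1},Y^{\pm1}]. \]
If $f$ is a polynomial in $x$ alone, this is the operation of raising the roots to the $n$-th power. For $\zeta=1$ it is the abelianization $f(X,Y,1)$. We prove that the finiteness in Kronecker's argument survives, and that it characterizes zero entropy.

The norms themselves are well known. For Harper's operator they are described by Chambers's relation \cite{Ch}. In general they are, up to normalization, the characteristic polynomials of the curvatures of a $q$-difference equation, whose arithmetic was studied by Di Vizio \cite{DV}; see also Kontsevich \cite{Ko} for related conjectures.

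\section{Summary of the results}

Write $f=\sum_{v\in\Z^2}f_v(z)x^{v_1}y^{v_2}$. The Newton polygon of $f$ is the convex hull of the $v$ with $f_v\neq0$. We call $f$ {\em primitive} if the $f_v$ have no common factor in $\Z[z^{\pm1}]$. Every nonzero $f$ is of the form $c(z)g$ with $g$ primitive.

Throughout, $d$ and $e$ are the widths of the Newton polygon of $g$ in the directions of $y$ and $x$ respectively, and
\[ \nu=(d+1)(e+1),\qquad B=2\,(2\nu)^{d^2+e^2}. \]
We write $\|P\|$ for the largest absolute value of a coefficient of a Laurent polynomial $P$, and $\X^v=X^{v_1}Y^{v_2}$.

\begin{thm}\label{main}
Let $f=c(z)g\in\Z\Gamma$ be nonzero, with $g$ primitive. Then $h(f)=0$ if and only if $\pm c$ is a power of $z$ times a product of cyclotomic polynomials and $h(g)=0$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $h(g)=0$;
\item[(ii)] as $\zeta$ runs over all roots of unity, $\N_\zeta g$ takes finitely many values;
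\item[(iii)] $\N_\zeta g=g(X,Y,1)$ whenever $\zeta$ has prime order $p>2B$;
\item[(iv)] $\N_\zeta g=g(X,Y,1)$ for infinitely many $\zeta$ of prime order.
\end{enumerate}
\end{thm}

When these conditions fail, the norms grow exponentially, and the entropy is their average rate of growth.

\begin{thm}\label{limit}
For primitive $g\in\Z\Gamma$,
\[ h(g)=\lim_{n\to\infty}\frac1{n\varphi(n)}\sum_{\mathrm{ord}\,\zeta=n}m(\N_\zeta g)
=\lim_{n\to\infty}\frac1{n\varphi(n)}\sum_{\mathrm{ord}\,\zeta=n}\log\|\N_\zeta g\| . \]
\end{thm}

The following cases are worked out in Section \ref{examples}. In the last row, $k$ is a nonzero integer.

\begin{center}\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
$g$ & $\zeta$ & $\N_\zeta g$ & $h(g)$\\
\hline
$1+x+y$ & order $p>2$ & $1+X+Y$ & $0$\\
$(1+x)+(1-x)y$ & order $p>2$ & $(1+X)+(1-X)Y$ & $0$\\
$x+y+x^{-1}y^{-1}$ & order $p>3$ & $X+Y+\frac1{XY}$ & $0$\\
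\hline
$k+x+y+x^{-1}y^{-1}$ & $\ii$ & $k^4+4(1-\ii)k-X-Y+\frac1{XY}$ & $>0$\\
\hline
\end{tabular}
\end{center}

The vanishing in the first three rows can also be obtained from the linear case treated in \cite{LS,D2}.

\section{Plan of the proof and some technical steps}

We write $h(g)$ as the integral of a function $D_g$ on the circle, whose value at $\zeta$ is $m(\N_\zeta g)/n$. This function is usually discontinuous at roots of unity. The main estimate is that near $\zeta$ it can drop by at most $O(1/n)$. Zero entropy therefore forces the norms to be bounded. On the other hand, the norms satisfy congruences, and congruences to a large modulus between bounded algebraic integers are equalities.

The estimate uses convexity under a complex rescaling of the variables, a device that goes back to Herman \cite{He} and is central in \cite{AJS}. The comparison of a congruence with an archimedean bound is familiar from Dobrowolski \cite{Do}.

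Expanding the determinant shows that $\N_\zeta g$ is supported in the Newton polygon of $g$, with coefficient $\pm g_v(\zeta)^n$ at a vertex $v$. In particular its degrees do not grow with $n$, and Mahler's inequalities give
\begin{equation}\label{mahler}
\log\|\N_\zeta g\|-(d+e)\log2\ \le\ m(\N_\zeta g)\ \le\ \log\|\N_\zeta g\|+\log\nu .
\end{equation}
If $g$ is primitive, the $g_v$ have no common zero in $\C^*$. The vertex formula, applied after setting $z=\zeta$, then shows that $\N_\zeta g\ne0$.

For $\xi,t\in\T$, let $\pi_{\xi,t}$ be the unitary representation of $\Gamma$ on $\ell^2(\Z)$ given by
\[ (x\eta)_j=t\xi^j\eta_j,\qquad (y\eta)_j=\eta_{j+1},\qquad z\eta=\xi\eta. \]
For $F\in\C\Gamma$ put $\tau_\xi(F)=F_0(\xi)$ and $\|F\|_\xi=\sum_v|F_v(\xi)|$. This seminorm is submultiplicative and bounds the operator norm of $\pi_{\xi,t}(F)$. Checking on monomials, we find
\begin{equation}\label{traces}
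\tau_\xi(F)=\int_\T\langle\pi_{\xi,t}(F)\delta_j,\delta_j\rangle\,\dd t,
\qquad
\tau_\zeta(F)=\frac1n\int_{\T^2}\tr\rho_\zeta(F)\,\dd t\,\dd s,
\end{equation}
where $\delta_j$ is any standard basis vector.

\begin{defn}
Let $\mu_{F,\xi}$ be the probability measure on $[0,\|F\|_\xi^2]$ whose moments are $\tau_\xi((FF^*)^k)$, and put
\[ D_F(\xi)=\frac12\int\log\lambda\ \dd\mu_{F,\xi}(\lambda)\in[-\infty,\infty). \]
\end{defn}

The measure exists by (\ref{traces}). Its moments are Laurent polynomials in $\xi$, so it depends weakly continuously on $\xi$. Since $\log\lambda$ is the decreasing limit of $\log(\lambda+\varepsilon)$, the function $D_F$ is upper semicontinuous. Consequently, {\em a continuous lower bound for $D_F$ that holds at the roots of unity in an open arc holds on the whole arc.} The second formula in (\ref{traces}) gives
\begin{equation}\label{rational}
D_F(\zeta)=\frac1n\,m(\N_\zeta F).
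\end{equation}

The average of $\mu_{F,\xi}$ over $\xi$ is the spectral measure of $FF^*$ on $\ell^2(\Gamma)$. So $\int D_F$ is the logarithm of the Fuglede--Kadison determinant of $F$, and $F$ is injective on $\ell^2(\Gamma)$ if this integral is finite. Li and Thom \cite{LT} proved that, over any countable amenable group, the entropy of an integral element that is injective on $\ell^2$ equals the logarithm of its determinant. We will see in Lemma \ref{bounded} that $D_g$ is bounded. As $D_{cg}=\log|c|+D_g$, it follows that
\begin{equation}\label{entropy}
h(g)=\int_\T D_g(\xi)\,\dd\xi,\qquad h(cg)=m(c)+h(g).
\end{equation}

For $w\in\R^2$, the rescaling
\[ F\longmapsto F^w=\sum_v\e^{w\cdot v}F_v(z)x^{v_1}y^{v_2} \]
is an algebra automorphism that preserves $\tau_\xi$. Put $R_\xi(w)=D_{g^w}(\xi)$. By (\ref{rational}),
\[ R_\zeta(w)=\frac1n\,m\bigl((\N_\zeta g)(\e^{nw_1}X,\e^{nw_2}Y)\bigr). \]
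This is a rescaled Ronkin function, so it is convex in $w$ (see \cite{PR}).

We will rescale until one monomial outweighs all the others, that is, until the polynomial is lopsided in the sense of Purbhoo \cite{Pu}. For $P=\sum c_u\X^u$ define
\[ \delta(P;v,w)=|c_v|-\sum_{u\neq v}|c_u|\,\e^{w\cdot(u-v)}. \]

\begin{lem}\label{dominant}
If $P\neq0$ is supported in the Newton polygon of $g$, there are $v\in\Z^2$ and $w\in\R^2$ with $\delta(P;v,w)\ge\|P\|/B$.
\end{lem}

\pf
After a translation, the support lies in $[0,e]\times[0,d]$. Let $K=\log2\nu$, choose $v$ maximizing $|c_v|\e^{K|v|^2}$, and put $w=2Kv$. For $u\ne v$,
\[ |c_u|\,\e^{w\cdot(u-v)}\le|c_v|\,\e^{K(|v|^2-|u|^2+2v\cdot(u-v))}=|c_v|\,\e^{-K|u-v|^2}\le\frac{|c_v|}{2\nu}. \]
Hence $\delta(P;v,w)\ge|c_v|/2$. By the choice of $v$, we also have $|c_v|\ge\|P\|\e^{-K(d^2+e^2)}$.
\qed

\begin{lem}\label{bounded}
If $g$ is primitive, then $D_g$ is bounded on $\T$, and $D_g\ge\log|g_v|$ for every vertex $v$ of the Newton polygon.
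\end{lem}

\pf
Clearly $D_g(\xi)\le\log\|g\|_\xi$. It is enough to prove the lower bounds at a root of unity $\zeta$. The Mahler measure of a polynomial is at least the logarithm of the absolute value of any vertex coefficient, so (\ref{rational}) gives the second assertion.

For the first, apply Lemma \ref{dominant} to $P=\sum g_u(\zeta)\X^u$, obtaining $v$ and $w_0$. After setting $z=\zeta$ we can write
\[ g^w=g_v(\zeta)\,\e^{w\cdot v}\,x^{v_1}y^{v_2}\,(1+E^w), \]
where $\|E^w\|_\zeta<1$ for $w$ near $w_0$. Expanding $\log\det\rho_\zeta(1+E^w)$ and using (\ref{traces}), we get $R_\zeta(w)=w\cdot v+\kappa$ for these $w$, with
\[ \kappa=\log|g_v(\zeta)|+\mathrm{Re}\sum_{k\ge1}\frac{(-1)^{k-1}}k\,\tau_\zeta\bigl((E^w)^k\bigr). \]
The number $\kappa$ does not depend on $w$, and estimating the series at $w_0$ gives $\kappa\ge\log\delta(P;v,w_0)$. A convex function lies above its tangent planes, so
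\[ D_g(\zeta)=R_\zeta(0)\ge\kappa\ge\log\max_u|g_u(\zeta)|-\log B. \]
The right side is bounded below on $\T$ because $g$ is primitive.
\qed

The next Proposition is the main estimate.

\begin{prop}\label{drop}
Let $g$ be primitive and let $\zeta$ have order $n$. If $\delta=\delta(\N_\zeta g;v,nw_0)$ is positive for some $v$ and $w_0$, then
\[ \liminf_{\xi\to\zeta}D_g(\xi)\ge\frac{\log\delta}n. \]
In particular,
\begin{equation}\label{eq:drop}
\liminf_{\xi\to\zeta}D_g(\xi)\ge\frac1n\log\frac{\|\N_\zeta g\|}B .
\end{equation}
\end{prop}

\pf
Write $\N_\zeta g=\sum c_u\X^u$. For $w$ in a neighborhood $W$ of $w_0$,
\[ \N_\zeta(g^w)=c_v\,\e^{nw\cdot v}\,\X^v(1+Q_w), \]
where the absolute values of the coefficients of $Q_w$ have sum less than $1$. The constant term of $\log(1+Q_w)$ is independent of $w$. As in the previous proof,
\begin{equation}\label{affine}
R_\zeta(w)=w\cdot v+\frac\kappa n\quad\mbox{for } w\in W,\qquad\kappa\ge\log\delta.
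\end{equation}

We claim that $R_\xi(w)\to R_\zeta(w)$ as $\xi\to\zeta$, for each $w\in W$. Put $G=g^w$. The coefficients of the characteristic polynomial of $\rho_\zeta(G)$ are Laurent polynomials in $\rho_\zeta(x^n)$ and $\rho_\zeta(y^n)$. Also, $\rho_\zeta(F)=0$ implies $\|F\|_\zeta=0$. So the Cayley--Hamilton theorem provides $G'\in\C\Gamma$ with
\[ \|GG'-(\N_\zeta G)(x^n,y^n)\|_\zeta=0. \]
Multiplying $G'$ by a partial sum of the geometric series for $1/\N_\zeta G$, we find $H\in\C\Gamma$ with $\|1-GH\|_\zeta<\frac12$. By continuity, $\|1-GH\|_\xi<\frac12$ for $\xi$ near $\zeta$. For such $\xi$, all $t$ and all $\eta$,
\[ \|\pi_{\xi,t}(G)^*\eta\|\ge\frac{\|\eta\|}{2\|H\|_\xi}. \]
The measures $\mu_{G,\xi}$ are therefore supported in a fixed compact subinterval of $(0,\infty)$. Their weak continuity proves the claim.

Choose $\varepsilon>0$ with $(1+\varepsilon)w_0\in W$. For any root of unity $\zeta'$, the convexity of $R_{\zeta'}$ gives
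\[ \varepsilon D_g(\zeta')=\varepsilon R_{\zeta'}(0)\ge(1+\varepsilon)R_{\zeta'}(w_0)-R_{\zeta'}\bigl((1+\varepsilon)w_0\bigr). \]
By the claim and (\ref{affine}), the right side tends to $\varepsilon\kappa/n$ as $\zeta'\to\zeta$. This proves the first inequality along roots of unity, and upper semicontinuity extends it to all $\xi$. Lemma \ref{dominant} then gives (\ref{eq:drop}).
\qed

We also need a congruence. For monic polynomials in $x$ alone, it is the classical generalization of Fermat's little theorem to powers of algebraic integers (see \cite{S2}).

\begin{prop}\label{congruence}
Let $f\in\Z\Gamma$, let $\zeta$ have order $n$, and let $p^k$, with $k\ge1$, be the exact power of the prime $p$ dividing $n$. Then
\[ \N_\zeta f\equiv\N_{\zeta^p}f\pmod{p^k\,\Z[\zeta][X^{\pm1},Y^{\pm1}]}. \]
\end{prop}

\pf
We begin with a group element $\gamma=z^cx^ay^b$. Put $\ell=\gcd(n,a,b)$ and $q=n/\ell$. The trace of $\rho_\zeta(\gamma^j)$ vanishes unless $q\mid j$. Since
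\[ \gamma^q=z^{cq+abq(q-1)/2}\,x^{aq}y^{bq}, \]
the matrix $\rho_\zeta(\gamma^q)$ is the scalar $\omega X^{a/\ell}Y^{b/\ell}$, where $\omega=(-1)^{(q-1)ab/\ell}\zeta^{cq}$. Expanding $\log\det$ as a series of traces, we obtain
\begin{equation}\label{euler}
\det\rho_\zeta(1-T\gamma)=(1-Z)^\ell,\qquad Z=\omega\,T^qX^{a/\ell}Y^{b/\ell}.
\end{equation}

We compare this with $\det\rho_{\zeta^p}(1-T^p\gamma)$, whose parameters we call $\ell'$, $q'$ and $\omega'$.

If $p^k\nmid\ell$, then $\ell'=\ell$, $q'=q/p$ and $\omega'=\pm\omega$. The minus sign requires $p=2$, $q\equiv2\pmod 4$ and $ab/\ell$ odd. In that case $\ell$ is odd, because it divides $ab/\ell$, and so $p^k=2$. Thus the two determinants are congruent modulo $p^k$.

If $p^k\mid\ell$, then $\ell'=\ell/p$, $q'=q$ and $\omega'=\omega^p$. The two determinants are $(1-Z)^\ell$ and $(1-Z^p)^{\ell/p}$, which are again congruent modulo $p^k$.

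Now every $F\in1+T\,\Z\Gamma[[T]]$ is a $T$-adically convergent ordered product of factors $(1-T^j\gamma)^{\pm1}$, as one sees by removing the terms of $F$ one degree at a time. The maps
\[ F\mapsto\det\rho_\zeta(F(T)),\qquad F\mapsto\det\rho_{\zeta^p}(F(T^p)) \]
are continuous and multiplicative, and they agree modulo $p^k$ on these factors. Hence they agree modulo $p^k$ on $F=1+Tf$. The statement follows by comparing the coefficients of $T^n$.
\qed

\section{Elements of zero entropy}

We can now prove that the conditions of Theorem \ref{main} are necessary, in a more precise form.

\begin{thm}\label{necessary}
Let $g$ be primitive with $h(g)=0$. Then $\|\N_\zeta g\|\le B$ for every root of unity $\zeta$. If the exact power $p^k$ of a prime $p$ in the order of $\zeta$ exceeds $2B$, then $\N_\zeta g=\N_{\zeta^p}g$.
\end{thm}

\pf
Let $v$ be a vertex of the Newton polygon. By (\ref{entropy}) and Lemma \ref{bounded},
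\[ 0=\int_\T D_g(\xi)\,\dd\xi\ \ge\ m(g_v)\ \ge\ 0. \]
Hence $m(g_v)=0$ and $D_g=\log|g_v|$ almost everywhere. The first equality puts all nonzero roots of $g_v$ on $\T$. The second excludes such roots, because $D_g$ is bounded. So $\pm g_v$ is a power of $z$, and $D_g=0$ almost everywhere. Now (\ref{eq:drop}) gives $\|\N_\zeta g\|\le B$ for all $\zeta$.

A Galois automorphism $\sigma$ carries $\N_\zeta g$ to $\N_{\sigma\zeta}g$, so this bound holds for all conjugates of the coefficients. By Proposition \ref{congruence}, each coefficient of
\[ p^{-k}(\N_\zeta g-\N_{\zeta^p}g) \]
is an algebraic integer. Its conjugates have absolute value at most $2B/p^k<1$, so it is zero.
\qed

\section{The entropy as a limit of Mahler measures}

For the converse, we have to show that the values of $D_g$ at roots of unity determine its integral. We use the following theorem of Avila, Jitomirskaya and Sadel, which extends a result of Bourgain and Jitomirskaya \cite{BJ}.

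\begin{thm}[\cite{AJS}]\label{AJS}
For $\xi\in\T$, an analytic function $C:\T\to M_d(\C)$, and $1\le k\le d$, let
\[ L^k(\xi,C)=\lim_{N\to\infty}\frac1N\int_\T\log\bigl\|{\textstyle\bigwedge^k}\bigl(C(t\xi^{N-1})\cdots C(t\xi)\,C(t)\bigr)\bigr\|\,\dd t\ \in[-\infty,\infty). \]
Then $L^k$ is jointly continuous, with the analytic topology on $C$, at every pair $(\xi,C)$ such that $\xi$ is not a root of unity.
\end{thm}

The matrices $C(t)$ are allowed to be singular. We only need the case of Laurent polynomials of bounded degree.

\begin{prop}\label{continuity}
If $g$ is primitive, then $D_g$ is continuous at every point of $\T$ outside a countable set.
\end{prop}

\pf
Multiplication by a power of $y$ does not change $D_g$, so we may write
\[ g=\sum_{i=0}^da_i(x,z)\,y^i,\qquad a_d\ne0. \]
Discard the finitely many $\xi$ for which $a_d(\cdot,\xi)$ vanishes identically. On the remaining open set, $m_\xi=m(a_d(\cdot,\xi))$ is continuous. If $d=0$, then $D_g(\xi)=m_\xi$ and we are done. Suppose that $d\ge1$.

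Let $A_\xi(t)$ be the companion matrix taking $(\eta_0,\dots,\eta_{d-1})$ to $(\eta_1,\dots,\eta_d)$ for the solutions of
\begin{equation}\label{recurrence}
\sum_{i=0}^da_i(t\xi^j,\xi)\,\eta_{j+i}=0\qquad(j\ge0).
\end{equation}
The entries of $C_\xi(t)=a_d(t,\xi)A_\xi(t)$ are Laurent polynomials in $t$ and $\xi$. With $L^0=0$, put
\[ \Lambda(\xi)=\max_{0\le k\le d}\bigl(L^k(\xi,C_\xi)+(1-k)\,m_\xi\bigr). \]
By Theorem \ref{AJS}, $\Lambda$ is continuous at every $\xi$ that is not a root of unity. At those points we will find $D_g=\Lambda$. This identity is the Lyapunov formula of \cite{D2,LS}; we include a proof since we need to treat roots of unity as well.

\medskip
{\em Step 1. If $\xi$ is not a root of unity, then $D_g(\xi)\le\Lambda(\xi)$.}

Let $F_N(t)$ be the $N\times(N+d)$ matrix of the first $N$ equations (\ref{recurrence}). Then $F_NF_N^*$ is the compression of $S=\pi_{\xi,t}(gg^*)$ to the span of $\delta_0,\dots,\delta_{N-1}$. The concavity of the logarithm, applied in an orthonormal eigenbasis of this compression, gives
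\[ \sum_{j=0}^{N-1}\langle\log(S+\varepsilon)\delta_j,\delta_j\rangle\le\log\det(F_NF_N^*+\varepsilon). \]
Integrating in $t$ and letting $\varepsilon$ decrease to $0$,
\begin{equation}\label{section}
D_g(\xi)\le\frac1{2N}\int_\T\log\det F_NF_N^*\ \dd t.
\end{equation}

Write $F_N=(F'\mid F'')$, where $F''$ is square and triangular with diagonal entries $a_d(t\xi^j,\xi)$. For almost every $t$ it is invertible. With $M=(F'')^{-1}F'$,
\[ \det F_NF_N^*=|\det F''|^2\,\det(1+M^*M). \]
The last factor is the Gram determinant of the $d$ solutions $(\eta_0,\dots,\eta_{N+d-1})$ whose initial data are the standard basis vectors.

Let $\lambda_1\ge\dots\ge\lambda_d\ge-\infty$ be the Lyapunov exponents of $A_\xi$, so that
\[ \lambda_1+\dots+\lambda_k=L^k(\xi,C_\xi)-k\,m_\xi. \]
By Oseledets' theorem, for almost every $t$ there is a basis of initial data whose solutions have exponential growth rates $\lambda_1,\dots,\lambda_d$. Passing to this basis changes the Gram determinant by a factor independent of $N$. Hadamard's inequality, together with the ergodic theorem for $\log|a_d|$, yields
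\[ \limsup_{N\to\infty}\frac1{2N}\log\det F_NF_N^*\le m_\xi+\sum_{i=1}^d\max(\lambda_i,0)=\Lambda(\xi). \]
The functions under the limit are at most $\log\|g\|_\xi$. So Fatou's lemma and (\ref{section}) complete the step.

\medskip
{\em Step 2. If $\zeta$ has order $n$, then $0\le D_g(\zeta)-\Lambda(\zeta)\le\frac1n\log(2^{d+e}\nu)$.}

Put
\[ \hat a(t)=\prod_{j=0}^{n-1}a_d(t\zeta^j,\zeta),\qquad \hat A(t)=A_\zeta(t\zeta^{n-1})\cdots A_\zeta(t). \]
When $\hat a(t)\ne0$, we have
\begin{equation}\label{floquet}
(\N_\zeta g)(t^n,Y)=\pm\,\hat a(t)\det(Y-\hat A(t)).
\end{equation}
Indeed, regard the span of $\delta_0,\delta_1,\dots$ as a free $\C[Y]$-module of rank $n$ by setting $Y\delta_j=\delta_{j+n}$. For $Y=s^n$, the matrix of the $n$ elements
\[ \sum_ia_i(t\zeta^j,\zeta)\,\delta_{j+i}\qquad(0\le j<n) \]
is conjugate to $\rho_\zeta(g)$ by $\mathrm{diag}(s^j)$. Up to a constant, its determinant is the characteristic polynomial of $Y$ on the quotient module. This quotient has basis $\delta_0,\dots,\delta_{d-1}$, and $Y$ acts on it by the transpose of $\hat A(t)$. The constant is the coefficient of $s^{nd}$ in $\det\rho_\zeta(g)$, which is $\pm\hat a(t)$.

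Let $\Phi_k(t)$ be $|\hat a(t)|$ times the product of the $k$ largest absolute values of the eigenvalues of $\hat A(t)$. Jensen's formula applied to (\ref{floquet}), and the spectral radius formula, give respectively
\[ nD_g(\zeta)=\int_\T\max_k\log\Phi_k\ \dd t,\qquad n\Lambda(\zeta)=\max_k\int_\T\log\Phi_k\ \dd t. \]
(For the second, take $N=2^jn$ in the definition of $L^k$ and use monotone convergence.) Thus $\Lambda(\zeta)\le D_g(\zeta)$.

By (\ref{floquet}), the coefficient $b_k(X)$ of $Y^{d-k}$ in $\N_\zeta g$ satisfies $|b_k(t^n)|\le2^d\Phi_k(t)$. Therefore
\[ n\Lambda(\zeta)\ge\max_km(b_k)-d\log2\ge\log\|\N_\zeta g\|-(d+e)\log2, \]
and the step follows from (\ref{mahler}) and (\ref{rational}).

\medskip
{\em Step 3.} Suppose that $\xi$ is not a root of unity. The orders of roots of unity approaching $\xi$ tend to infinity. By upper semicontinuity, Step 2 and Step 1,
\[ D_g(\xi)\ge\limsup_{\zeta\to\xi}D_g(\zeta)=\Lambda(\xi)\ge D_g(\xi). \]
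So $D_g-\Lambda$ vanishes off the roots of unity and is $O(1/n)$ at those of order $n$. Hence $D_g$ is continuous at $\xi$.
\qed

\noindent{\bf PROOF OF THEOREM \ref{limit}.}\quad
By Lemma \ref{bounded} and Proposition \ref{continuity}, $D_g$ is Riemann integrable. The primitive $n$-th roots of unity become equidistributed as $n\to\infty$. So (\ref{rational}) and (\ref{entropy}) give the first formula, and (\ref{mahler}) gives the second.
\qed

\noindent{\bf PROOF OF THEOREM \ref{main}.}\quad
The first assertion follows from (\ref{entropy}) and Kronecker's theorem, since $m(c)$ and $h(g)$ are nonnegative.

Assume (i). Theorem \ref{necessary} gives (iii) at once. Applied repeatedly, it also shows that every $\N_\zeta g$ equals a norm at a root of unity whose order has no prime power divisor above $2B$. There are finitely many such roots of unity, so (ii) holds.

Clearly (iii) implies (iv). If the identity in (iv) holds for one $\zeta$ of order $p$, then by Galois conjugation it holds for all of them. So under either (ii) or (iv), the averages in Theorem \ref{limit} are $O(1/n)$ along an infinite sequence of $n$. This gives (i).
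\qed

\section{Examples}\label{examples}

Let $P$ and $Q$ be products of cyclotomic polynomials in one variable, up to sign. Let $\zeta$ have odd prime order $p$, where $p$ does not divide the order of any root of $PQ$. Then $\N_\zeta P(x)=P(X)$, and likewise for $Q$. The matrix $\rho_\zeta(P(x)+Q(x)y)$ has only two nonzero cyclic diagonals, so
\[ \N_\zeta\bigl(P(x)+Q(x)y\bigr)=P(X)+Q(X)Y. \]
This gives the first two rows of the table. For $g=(1+x)+(1-x)y$, Smyth's evaluation of the Mahler measure \cite{S3} shows that
\[ D_g(\zeta)=\frac{2L(\chi_{-4},2)}{\pi p}, \]
while $D_g=0$ almost everywhere. So a drop of order $1/n$, as allowed by Proposition \ref{drop}, does occur.

More generally, we may replace $y$ by $\frac{Q(x)}{P(x)}\,y$ in any element and clear denominators.

\begin{prop}
Let $g=\sum_{i=0}^da_i(x,z)y^i$ be primitive, let $P$ and $Q$ be as above, and put
\[ \tilde g=\sum_{i=0}^da_i(x,z)\prod_{0\le j<i}Q(xz^j)\prod_{i\le j<d}P(xz^j)\ y^i. \]
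Then $h(\tilde g)=h(g)$.
\end{prop}

\pf
The element $\tilde g$ is primitive by Gauss's lemma. Take $\zeta$ as above and $t$ generic. The matrix $Q(tU)P(tU)^{-1}sV$ is conjugate, by a diagonal matrix, to $s'V$ with $(s')^p=Q(X)Y/P(X)$. Hence
\[ \N_\zeta\tilde g=P(X)^d\,(\N_\zeta g)\Bigl(X,\frac{Q(X)}{P(X)}\,Y\Bigr). \]
This is the image of $\N_\zeta g$ under an injective linear map between finite-dimensional spaces, and the map does not depend on $p$. So the ratio $\|\N_\zeta\tilde g\|/\|\N_\zeta g\|$ lies between positive constants, and Theorem \ref{limit} applies.
\qed

This operation can be alternated with automorphisms of $\Gamma$, which produces further elements of zero entropy from $1+x+y$.

Now let $u=x+y+x^{-1}y^{-1}$. A term of $\det\rho_\zeta(u)$ that uses the three summands $i$, $j$ and $l$ times carries the factor $t^{i-l}s^{j-l}$, and $i+j+l=n$. Only the terms with $i\equiv j\equiv l\pmod n$ survive. If $3\nmid n$, this forces one of $i,j,l$ to equal $n$, so
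\[ \N_\zeta u=(-1)^{n-1}(X+Y)+\frac1{XY}. \]
Therefore $h(u)=0$.

For $\zeta=\ii$, the traces of $\rho_\zeta(u)$ and $\rho_\zeta(u^2)$ vanish. Of the six products of the three distinct summands of $u$, three equal $1$ and three equal $z^{-1}$. So $\tr\rho_\zeta(u^3)=12(1-\ii)$, and Newton's identities give
\[ \N_\ii(k+u)=k^4+4(1-\ii)k-X-Y+\frac1{XY}. \]
For a nonzero integer $k$, the constant term has absolute value at least $5$. Thus Proposition \ref{drop} applies with $v=w_0=0$ and $\delta\ge2$, and $D_{k+u}$ is positive on an arc around $\ii$. It is nonnegative everywhere by Lemma \ref{bounded}. We conclude that $h(k+u)=0$ only for $k=0$.

\section{Concluding remarks}

By Theorem \ref{main}, positive entropy of a primitive element always has a finite certificate, namely one prime $p>2B$ at which a determinant identity fails. We do not bound the least such prime, so we do not obtain an algorithm that also stops on the elements of zero entropy. Nor do we decide whether the positive values of $h$ on $\Z\Gamma$ stay away from zero, a question that contains Lehmer's problem.

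\section*{Appendix: A condition on the abelianization}

Theorem \ref{main} also restricts the commutative polynomials that admit a lift of zero entropy. The condition resembles the admissibility of power series in the work of Kontsevich and Soibelman \cite{KS}.

\begin{cor}
Suppose that $g\in\Z\Gamma$ involves no negative powers of $x$ or $y$, that $g_0(z)=1$, and that $h(g)=0$. Define integers $\Omega_v$ by the formal product
\[ g(X,Y,1)=\prod_{v\in\Z_{\ge0}^2\setminus\{0\}}(1-\X^v)^{\Omega_v}. \]
Then every prime $p>2B$ that divides both coordinates of $v$ divides $\Omega_v$.
\end{cor}

\pf
Proceeding by total degree in $x$ and $y$, write $g$ as an infinite ordered product of factors $(1-z^cx^{v_1}y^{v_2})^{\pm1}$. The exponents belonging to a given $v$ have sum $\Omega_v$. Let $\zeta$ have order $p$. By (\ref{euler}), the norm of $1-z^cx^{v_1}y^{v_2}$ is $1-\X^v$ if $v\notin p\Z^2$, and it is a $p$-th power otherwise. The identity $\N_\zeta g=g(X,Y,1)$ therefore becomes
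\[ \prod_{v\in p\Z^2}(1-\X^v)^{\Omega_v}=S^p, \]
where $S\in\Z[\zeta][[X,Y]]$ has constant term $1$. So $S=\prod_{v\in p\Z^2}(1-\X^v)^{\Omega_v/p}$. Its coefficients are rational and integral, hence lie in $\Z$. Induction on the total degree shows that every $\Omega_v/p$ in this product is an integer.
\qed

For $g=1-x-y$ one has $\Omega_{(p,p)}=\frac1{2p}\bigl(\binom{2p}p-2\bigr)$, and the Corollary gives back the classical congruence $\binom{2p}p\equiv2\pmod{p^2}$ for large $p$.

\begin{thebibliography}{99}

\bibitem{AJS} A. Avila, S. Jitomirskaya, C. Sadel, Complex one-frequency cocycles, {\em J. Eur. Math. Soc.\/} {\bf 16} (2014), 1915--1935.

\bibitem{BJ} J. Bourgain, S. Jitomirskaya, Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential, {\em J. Stat. Phys.\/} {\bf 108} (2002), 1203--1218.

\bibitem{Bo} D. W. Boyd, Kronecker's theorem and Lehmer's problem for polynomials in several variables, {\em J. Number Theory\/} {\bf 13} (1981), 116--121.

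\bibitem{Ch} W. G. Chambers, Linear-network model for magnetic breakdown in two dimensions, {\em Phys. Rev.\/} {\bf 140} (1965), A135--A143.

\bibitem{D1} C. Deninger, Fuglede--Kadison determinants and entropy for actions of discrete amenable groups, {\em J. Amer. Math. Soc.\/} {\bf 19} (2006), 737--758.

\bibitem{D2} C. Deninger, Determinants on von Neumann algebras, Mahler measures and Ljapunov exponents, {\em J. Reine Angew. Math.\/} {\bf 651} (2011), 165--185.

\bibitem{DV} L. Di Vizio, Arithmetic theory of $q$-difference equations, {\em Invent. Math.\/} {\bf 150} (2002), 517--578.

\bibitem{Do} E. Dobrowolski, On a question of Lehmer and the number of irreducible factors of a polynomial, {\em Acta Arith.\/} {\bf 34} (1979), 391--401.

\bibitem{He} M. R. Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2, {\em Comment. Math. Helv.\/} {\bf 58} (1983), 453--502.

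\bibitem{Ka} H. Kammeyer, A counterexample to the determinant approximation conjecture, arXiv:2609.15567 (2026).

\bibitem{Ko} M. Kontsevich, Holonomic $D$-modules and positive characteristic, {\em Jpn. J. Math.\/} {\bf 4} (2009), 1--25.

\bibitem{KS} M. Kontsevich, Y. Soibelman, Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants, {\em Commun. Number Theory Phys.\/} {\bf 5} (2011), 231--352.

\bibitem{LT} H. Li, A. Thom, Entropy, determinants, and $L^2$-torsion, {\em J. Amer. Math. Soc.\/} {\bf 27} (2014), 239--292.

\bibitem{LS} D. Lind, K. Schmidt, A survey of algebraic actions of the discrete Heisenberg group, {\em Russian Math. Surveys\/} {\bf 70} (2015), 657--714; arXiv:1502.06243.

\bibitem{LSW} D. Lind, K. Schmidt, T. Ward, Mahler measure and entropy for commuting automorphisms of compact groups, {\em Invent. Math.\/} {\bf 101} (1990), 593--629.

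\bibitem{PR} M. Passare, H. Rullg{\aa}rd, Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope, {\em Duke Math. J.\/} {\bf 121} (2004), 481--507.

\bibitem{Pu} K. Purbhoo, A Nullstellensatz for amoebas, {\em Duke Math. J.\/} {\bf 141} (2008), 407--445.

\bibitem{S1} C. J. Smyth, A Kronecker-type theorem for complex polynomials in several variables, {\em Canad. Math. Bull.\/} {\bf 24} (1981), 447--452.

\bibitem{S3} C. J. Smyth, On measures of polynomials in several variables, {\em Bull. Austral. Math. Soc.\/} {\bf 23} (1981), 49--63.

\bibitem{S2} C. J. Smyth, A coloring proof of a generalisation of Fermat's little theorem, {\em Amer. Math. Monthly\/} {\bf 93} (1986), 469--471.

\end{thebibliography}
\end{document}
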